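\documentclass[11pt,abstract=on]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Convergence Thresholds for Plug-and-Play with Kernel Denoisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kernel denoisers such as nonlocal means are proximity operators, but for a weighted inner
product. It has been an open problem whether the standard Plug-and-Play (PnP) algorithms,
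whose data step is Euclidean, converge with these nonsymmetric denoisers in deblurring and
superresolution. We give a negative answer and determine where convergence ends.

Let $A$ be a nonnegative blur, possibly followed by subsampling. We prove that PnP-ISTA
converges for all nonlocal means denoisers if and only if $A^\tT A$ is diagonally dominant.
For deblurring with a mask $a$, this means $\|a\|_2^2\ge\frac12$, which already fails for the
$2\times2$ average. Below the threshold no step size is safe: for $t\in(0,2)$, the worst-case
spectral radius is exactly $1+t(1-2\|a\|_2^2)$, and PnP-ADMM diverges with the same denoisers.
For PnP-ADMM with small steps and arbitrary kernel denoisers, the threshold is
$4-2\sqrt3$ instead of $\frac12$. Finally, we give a divergent example with four gray values
which can be checked by hand.
\end{abstract}

\section{Introduction}

Plug-and-Play (PnP) methods \cite{VBW13} are a standard tool in image reconstruction.
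They arise from a splitting algorithm for
\[
\argmin_x\bigl\{\tfrac12\|Ax-y\|_2^2+g(x)\bigr\}
\]
by putting a denoiser in the place of the proximity operator of $g$. A classical choice is
the nonlocal means (NLM) filter \cite{BCM05}. Once its weights have been computed from a guide
image, it is a \emph{kernel denoiser} $W=D^{-1}K$, where $K$ is a nonnegative, positive
semidefinite matrix and the diagonal matrix $D$ contains its row sums. With $B\coloneqq A^\tT A$
and step size $t>0$, the algorithms PnP-ISTA and PnP-ADMM become affine iterations with matrices
\begin{equation}\label{eq:PR}
P_t\coloneqq W(I-tB),\qquad R_t\coloneqq I-W+(I+tB)^{-1}(2W-I).
\end{equation}
The matrix $W$ is self-adjoint for the inner product $\langle D\,\cdot,\cdot\rangle$ and has its
spectrum in $[0,1]$. Hence it is a proximity operator in the sense of Moreau \cite{Moreau65}
for this inner product, see \cite{GAC21,NGC21}. The data step belongs to the Euclidean inner
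product. Thus the two steps are nonexpansive in different norms, and the usual convergence
theory does not apply.

Whether the iterations converge nevertheless was investigated in a series of papers.
The answer is positive for inpainting, where $B$ is diagonal \cite{ACK23,GC20}. It is also
positive if the denoiser is symmetrized \cite{ACK23,SV16}, or if the data step is rewritten in the
weighted inner product \cite{GAC21,SKAC25}. Both modifications change the fixed point equation.
For the unmodified algorithms and a fixed $W$, perturbation theory gives convergence for
$t$ below a bound which depends on $W$, see \cite{BC25,GC20}. In the negative direction,
\cite{GAC21} contains a divergent instance of PnP-ADMM in $\R^2$ whose forward operator is
not a blur. Further, $P_t$ need not be contractive in the natural norms \cite{SKAC25}, but this
does not decide convergence. Banerjee and Chaudhury \cite{BC25}, whose work is closest to ours,
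prove stability of \eqref{eq:PR} for special classes of matrices and state convergence with
nonsymmetric $W$ as an open problem.

We solve this problem for deblurring and superresolution. For PnP-ISTA, everything is
decided by the number
\[
\delta=\max_i\Bigl(\sum_{j\ne i}B_{ij}-B_{ii}\Bigr).
\]
If $\delta\le0$, then PnP-ISTA converges for every kernel denoiser and every
$t<2/\|B\|_\infty$. This is the elementary part. If $\delta>0$, which holds whenever all
entries of the blur mask are smaller than $\frac12$, we construct guide images for which both
algorithms diverge. For small step sizes, this works with every prescribed patch size.
With large patches, a single guide image covers any compact range of step sizes, and the
spectral radius of $P_t$ comes arbitrarily close to the upper bound $1+t\delta$, which is
valid for all stochastic matrices. So, in the worst case, the positive semidefiniteness
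and the patch structure of NLM are of no help. The constructions use that a kernel denoiser
favors frequent patches. We arrange that the pixels carrying these patches are surrounded by
pixels with rare patches, on which the unstable mode has the opposite sign.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:conv} treats the case
$\delta\le0$. In Section~\ref{sec:tiles}, we reduce divergence to the sign of a determinant
which involves only a selected part of the guide image. This is used in Section~\ref{sec:div}
to prove our main results. The threshold for PnP-ADMM is determined in Section~\ref{sec:admm}.
Section~\ref{sec:example} contains an explicit example, and Section~\ref{sec:concl} a summary
together with the remaining questions.

\section{Preliminaries}\label{sec:prelim}

We write $\one$ for the vector of ones, $e_i$ for the unit vectors, $\varrho$ for the spectral
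radius, and $\|\cdot\|_2$, $\|\cdot\|_\infty$ for the usual vector norms and the induced matrix
norms. For $j\in\Z^2$, let $|j|\coloneqq\max\{|j_1|,|j_2|\}$. An entrywise nonnegative matrix
$W$ is \emph{stochastic} if $W\one=\one$, and \emph{primitive} if some power has only positive
entries. Images are real functions on a grid $\Z_{N_1}\times\Z_{N_2}$, which we identify with
periodic functions on $\Z^2$.

Throughout, we fix a finitely supported \emph{mask} $a\colon\Z^2\to[0,\infty)$ with
$\sum_ja_j=1$ and an integer $s\ge1$. On grids whose side lengths are divisible by $s$,
the forward operator is
\[
(Ax)_k\coloneqq\sum_{j\in\Z^2}a_{k-j}x_j,\qquad k\in s\Z_{N_1}\times s\Z_{N_2}.
\]
This describes \emph{deblurring} for $s=1$ and \emph{superresolution} for $s>1$. We have
\[
(Bx)_i=\sum_{j\in\Z^2}b_{ij}x_j,\qquad b_{ij}\coloneqq\sum_{k\in s\Z^2}a_{k-i}a_{k-j}\ge0.
\]
Fix an integer $r\ge1$ such that $b_{ij}=0$ for $|i-j|>r$. We only consider grids with
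$N_1,N_2>2r$. Then the numbers
\[
\kappa_i\coloneqq\sum_jB_{ij}=\sum_{k\in s\Z^2}a_{k-i},\qquad
\delta_i\coloneqq\sum_{j\ne i}B_{ij}-B_{ii}=\sum_{k\in s\Z^2}a_{k-i}(1-2a_{k-i})
\]
do not depend on the grid. Set $\kappa\coloneqq\max_i\kappa_i$ and $\delta\coloneqq\max_i\delta_i$.
Since $B$ is symmetric, $\|B\|_2\le\|B\|_\infty=\kappa\le1$. Further, $\max_ja_j<\frac12$
implies $\delta>0$. For deblurring, we get
\[
\kappa=\varrho(B)=1,\qquad\delta=1-2\|a\|_2^2 .
\]

A \emph{kernel denoiser} is a matrix $W=D^{-1}K$ with $D=\diag(K\one)$, where $K$ is symmetric,
positive semidefinite, entrywise nonnegative, irreducible and has unit diagonal. It is
stochastic and primitive. The \emph{NLM denoiser} with guide image $u$ and patch radius $p\ge0$
is the kernel denoiser given by
\begin{equation}\label{eq:nlm}
K_{ij}\coloneqq\exp\bigl(-\|\zeta_i-\zeta_j\|_2^2\bigr),\qquad
\zeta_i\coloneqq(u_{i+k})_{|k|\le p}.
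\end{equation}
We call $\zeta_i$ the \emph{patch} of the pixel $i$. The bandwidth of the Gaussian is absorbed in
the scale of $u$. Equivalently, one may normalize the gray values to $[0,1]$ and keep the
bandwidth as a parameter.

\begin{remark}
In practice, $K_{ij}$ is often multiplied by a search window $h(i-j)$. Divergent examples for
\eqref{eq:nlm} carry over to this setting. Repeat the guide image at least twice in each
direction and take the hat window $h(k)=(1-|k_1|/N_1)_+(1-|k_2|/N_2)_+$. Its translates by
$N_1\Z\times N_2\Z$ sum to one. Hence, on images with the original periods, the windowed filter
acts like the original one, and all eigenvalues of \eqref{eq:PR} are retained.
\end{remark}

PnP-ISTA is the iteration $x^{(k+1)}=W\bigl(x^{(k)}-tA^\tT(Ax^{(k)}-y)\bigr)$, whose linear part
is $P_t$. PnP-ADMM with penalty parameter $1/t$ reads
\begin{align*}
x^{(k+1)}&=(I+tB)^{-1}\bigl(v^{(k)}-w^{(k)}+tA^\tT y\bigr),\\
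v^{(k+1)}&=W\bigl(x^{(k+1)}+w^{(k)}\bigr),\qquad w^{(k+1)}=w^{(k)}+x^{(k+1)}-v^{(k+1)}.
\end{align*}
In the variable $x^{(k+1)}+w^{(k)}$, this is an affine iteration with linear part $R_t$.
If the linear part of an affine iteration has spectral radius smaller than one, the iteration
converges linearly from every starting point. If the spectral radius is larger than one,
testing with a left eigenvector shows that the iterates grow exponentially for all data $y$
and almost all starting points. We will detect this case by the following lemma.

\begin{lemma}\label{lem:chi}
For $\theta\in\{0,1\}$, let
\[
\chi_\theta(\lambda)\coloneqq\det\bigl(\lambda I-W+tB\,(W+\theta(\lambda-1)I)\bigr).
\]
Then $\chi_0(\lambda)=\det(\lambda I-P_t)$ and $\chi_1(\lambda)=\det(I+tB)\det(\lambda I-R_t)$.
In particular, if $\chi_0(\lambda)<0$ or $\chi_1(\lambda)<0$ for some $\lambda\in\R$, then $P_t$
or $R_t$, respectively, has a real eigenvalue larger than $\lambda$.
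\end{lemma}

\begin{proof}
The matrices $W(I-tB)$ and $(I-tB)W$ have the same characteristic polynomial, which gives the
first identity. The second one follows from
\[
(I+tB)(\lambda I-R_t)=(I+tB)\bigl(W+(\lambda-1)I\bigr)-2W+I .
\]
Both polynomials are positive for large $\lambda$, and the last assertion follows.
\end{proof}

\section{Convergence Under Diagonal Dominance}\label{sec:conv}

The maximum norm is not increased by any stochastic matrix. This gives the positive part of
our criterion and an upper bound in the other case.

\begin{thm}\label{thm:conv}
Let $0<t<2/\kappa$ and let $W$ be stochastic.
\begin{itemize}
\item[i)] If $\delta>0$, then $\varrho(P_t)\le1+t\delta$.
\item[ii)] If $\delta\le0$ and $W$ is primitive, then $\varrho(P_t)<1$.
\end{itemize}
\end{thm}

\begin{proof}
For $G\coloneqq I-tB$, we have
\[
\sum_l|G_{jl}|=\begin{cases}1+t\delta_j&\text{if }G_{jj}>0,\\
t\kappa_j-1<1&\text{if }G_{jj}\le0.\end{cases}
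\]
Together with $\varrho(P_t)\le\|G\|_\infty$, this proves i). For $\delta\le0$, it gives
$\varrho(P_t)\le\|G\|_\infty\le1$.

In the situation of ii), suppose that $WGx=\lambda x$ with $|\lambda|=\|x\|_\infty=1$, and put
$z\coloneqq Gx$. Then $\|z\|_\infty\le1$. Let $|x_i|=1$ and $W_{ij}>0$. As $\lambda x_i$ is an
extreme point of the unit disc and a convex combination of entries of $z$, we get
$z_j=\lambda x_i$. In particular $|z_j|=1$, so that $G_{jj}>0$ and equality holds in
$|z_j|\le\sum_l|G_{jl}|$. This forces $x_j=z_j=\lambda x_i$. Now choose $k\ge1$ such that $W^k$ is
positive. Repeating the argument along paths of length $k$, we obtain $x_j=z_j=\lambda^kx_i$
for all $j$. Hence $B\one=0$, which is impossible since $B$ is nonnegative and nonzero.
\end{proof}

\section{Guide Images Built from Tiles}\label{sec:tiles}

In this and the next section, we assume $\delta>0$. Choose $i_*$ with $\delta_{i_*}=\delta$ and set
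\[
b_j\coloneqq b_{i_*,i_*+j},\qquad\bar b\coloneqq\sum_jb_j\ge\delta,
\qquad\text{so that}\qquad b_0-\sum_{j\ne0}b_j=-\delta .
\]
The patches of an image overlap and cannot be chosen freely. We will prescribe some of them
and make all others irrelevant.

A \emph{large tile} is an array of gray values indexed by $\{|j|\le p+r\}$, and its \emph{core} is
$\{|j|\le r\}$. A \emph{small tile} is an array indexed by $\{|j|\le p\}$, and its core is $\{0\}$.
Given finitely many tiles, we place them on a sufficiently large grid such that their centers
belong to $i_*+s\Z^2$ and each tile is surrounded by pixels which belong to no tile. Let $\II$ be the
union of the cores and $\JJ$ its complement. The centers of the large tiles are called
\emph{anchors}.

The patch of a pixel in $\II$ lies inside its tile. Hence the submatrix $K_{\II\II}$ of
\eqref{eq:nlm} is determined by the tiles. We denote by $V$ the stochastic matrix obtained by
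normalizing its rows. Further, let $\cS$ be the compact set of all symmetric
$S\in\R^{\II\times\II}$ with $0\preceq S\preceq I$ and
\[
(Sx)_i=\sum_{|j|\le r}b_jx_{i+j}\qquad\text{for all anchors $i$ and all }x\in\R^\II .
\]

\begin{lemma}\label{lem:tiles}
Let $\mathcal C\subset(0,\infty)\times[1,\infty)$ be compact and assume that
\begin{equation}\label{eq:neg}
\det\bigl(\lambda I-V(I-tS)\bigr)<0\qquad\text{for all }(t,\lambda)\in\mathcal C,\ S\in\cS .
\end{equation}
Then the tiles can be completed to a guide image whose NLM denoiser has the following
properties. For $(t,\lambda)\in\mathcal C$, the matrix $P_t$ has a real eigenvalue larger than
$\lambda$. For $(t,1)\in\mathcal C$, the matrix $R_t$ has a real eigenvalue larger than $1$.
\end{lemma}

\begin{proof}
1.~We give the pixels outside the tiles the gray values $M,2M,3M,\ldots$ in any order.
For $i\in\JJ$, there is an offset $|k|\le p$ such that $i+k$ lies in no tile. For every $j\ne i$,
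we then have $|u_{i+k}-u_{j+k}|\to\infty$ as $M\to\infty$. Thus $K_{ij}=K_{ji}\to0$, and
$W$ converges to the block diagonal matrix $V\oplus I_\JJ$.

2.~Let $W=V\oplus I_\JJ$ and $\lambda>1$. With $V_\theta\coloneqq V+\theta(\lambda-1)I$ and
$c\coloneqq t(1+\theta(\lambda-1))>0$, we have
\[
\chi_\theta(\lambda)=\det\begin{pmatrix}
\lambda I-V+tB_{\II\II}V_\theta&cB_{\II\JJ}\\
tB_{\JJ\II}V_\theta&(\lambda-1)I+cB_{\JJ\JJ}\end{pmatrix}.
\]
The lower right block is positive definite. Taking the Schur complement, we see that
$\chi_\theta(\lambda)$ has the sign of
\begin{equation}\label{eq:schur}
\det(\lambda I-V+tSV_\theta),\qquad
S\coloneqq B_{\II\II}-B_{\II\JJ}\bigl(B_{\JJ\JJ}+\tfrac{\lambda-1}{c}I\bigr)^{-1}B_{\JJ\II}.
\end{equation}
The matrix $S$ is itself a Schur complement of a positive semidefinite matrix, and therefore
$0\preceq S\preceq B_{\II\II}\preceq I$. The rows of $B_{\II\JJ}$ which belong to anchors vanish.
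Consequently, $S\in\cS$.

3.~If $\theta=0$ or $\lambda=1$, then $\det(\lambda I-V+tSV_\theta)$ equals the determinant in
\eqref{eq:neg}. By compactness of $\mathcal C\times\cS$, there is $\eta>0$ such that it stays negative
in both cases when $\lambda$ is replaced by $\lambda+\eta$. By Step~2, the matrix $W=V\oplus I_\JJ$
satisfies $\chi_0(\lambda+\eta)<0$ for $(t,\lambda)\in\mathcal C$ and $\chi_1(1+\eta)<0$ for
$(t,1)\in\mathcal C$. By Step~1 and compactness of $\mathcal C$, the same holds for the NLM denoiser
if $M$ is large. Lemma~\ref{lem:chi} finishes the proof.
\end{proof}

Both constructions in the next section have $2n$ anchors and come with a sign vector
$\sigma\in\{\pm1\}^\II$. There are $n$ anchors of each sign, and in the core of a large tile all
other pixels have the sign opposite to that of the anchor. For every $S\in\cS$, this implies
\begin{equation}\label{eq:anchor}
(S\one)_i=\bar b,\qquad(S\sigma)_i=-\delta\sigma_i\qquad\text{for all anchors }i .
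\end{equation}
Thus, seen from the anchors alone, the positive semidefinite matrix $S$ acts on $\sigma$ like a
negative number. It remains to find tiles for which $V$ essentially looks only at the anchors.

\section{Divergence with Nonlocal Means}\label{sec:div}

First, we prescribe the patch size and show that small steps do not help.

\begin{thm}\label{thm:small}
Let $\delta>0$ and $p\ge0$. There are a grid and $t_0>0$ with the following property. For every
$t\in(0,t_0)$, there exists an NLM denoiser with patch radius $p$ such that both $P_t$ and $R_t$
have a real eigenvalue larger than $1$.
\end{thm}

\begin{proof}
1.~We take $n$ large tiles with the value $1$ at $j=0$ and the value $-1$ for $0<|j|\le p$. Their
remaining pixels get values in $(-2,-1)$, all different within and across the tiles. We add the
negatives of these $n$ tiles. Let $\sigma_i$ be the sign of the gray value of $i$. Anchors of the
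same sign have the same patch. The patch of any other core pixel contains a gray value which
occurs only once. Hence it differs from the patches of all other core pixels.

For each of these other core pixels, consider the line segment from its patch to the patch
of the anchors with the same sign. Its length is at most $4(2p+1)$. We subdivide it into
pieces of length at most $1$ by at most $8(2p+1)$ points, chosen such that all these points differ
from each other and from the previous patches. Every such point is added as a small tile, and
$\sigma$ is extended by the sign of its central value. Now $|\II|\le Cn$, where $C$ depends only on
$p$ and $r$, and the following holds true:
\begin{itemize}
\item[a)] Two different pixels of $\II$ have the same patch if and only if they are anchors of the same sign.
\item[b)] Pixels of the same sign are connected by a chain of pixels of this sign in which
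consecutive patches have distance at most $1$.
\item[c)] Patches of pixels with different signs have distance at least $2$, since all central
values have modulus at least $1$.
\end{itemize}

2.~Let $K_0\in\R^{\II\times\II}$ have the entry $1$ for pairs with equal patches and $0$
otherwise. For $f,g\in\{\one,\sigma\}$ and $S\in\cS$, property a) gives
\[
\langle f,K_0Sg\rangle=(n-1)\sum_{i\text{ anchor}}f_i(Sg)_i+\langle f,Sg\rangle,
\qquad|\langle f,Sg\rangle|\le Cn .
\]
By \eqref{eq:anchor}, the $2\times2$ matrix $Z_S$ with these entries fulfills
\[
Z_S=2n(n-1)\diag(\bar b,-\delta)+O(n)
\]
uniformly in $S$. We fix $n$ so large that $\det Z_S\le-1$ for all $S\in\cS$. This also fixes the grid.

3.~Given $t\in(0,1)$, write $t=e^{-2\tau}$ and multiply all gray values by $\sqrt\tau$. Let $K_\tau$
be the resulting matrix $K_{\II\II}$ and $D_\tau\coloneqq\diag(K_\tau\one)$. Then $K_\tau\to K_0$ as
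$\tau\to\infty$, and $\det(I-V(I-tS))$ has the sign of
\begin{equation}\label{eq:lapl}
\det\bigl(t^{-1}(D_\tau-K_\tau)+K_\tau S\bigr).
\end{equation}
We split the graph Laplacian $t^{-1}(D_\tau-K_\tau)=L_1+L_2$, where $L_1$ contains the edges between
pixels of equal sign and $L_2$ the others. By c), the weights of $L_2$ are at most
$e^{-2\tau}$, so that $L_2\to0$. By b), the edges of $L_1$ with weight at least $e^{\tau}$ connect each of
the two sign classes. Hence, with respect to $E\coloneqq\operatorname{span}\{\one,\sigma\}$ and $E^\perp$,
we have $L_1=0\oplus H$, where $H$ is positive definite and $H^{-1}\to0$.

Multiplying the matrix in \eqref{eq:lapl} from the left by $I\oplus H^{-1}$ does not change the sign of
its determinant. As $\tau\to\infty$, the product converges uniformly in $S$ to
\[
\begin{pmatrix}(K_0S)_{EE}&*\\0&I\end{pmatrix},
\]
where $(K_0S)_{EE}$ is the orthogonal compression of $K_0S$ to $E$. Its determinant is $\det Z_S$
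divided by the Gram determinant of $\one$ and $\sigma$. Thus \eqref{eq:neg} holds with
$\mathcal C=\{(t,1)\}$ for all sufficiently small $t$, and Lemma~\ref{lem:tiles} applies.
\end{proof}

In the previous proof, the anchors dominate only after many applications of the denoiser,
which is why $t$ had to be small. With large patches, we can achieve this in a single step.

\begin{thm}\label{thm:all}
Let $\delta>0$, $0<t_1\le t_2$ and $\varepsilon\in(0,1)$. There exists an NLM denoiser such that, for all
$t\in[t_1,t_2]$, the matrix $P_t$ has a real eigenvalue larger than $1+(1-\varepsilon)t\delta$ and $R_t$ has
a real eigenvalue larger than $1$.
\end{thm}

\begin{proof}
1.~We start with a pattern which is negatively correlated with all its short shifts. For
each $j$ with $0<|j|\le r$, place the values $1$ and $-1$ at two points of $\Z^2$ with
difference $j$, such that points of different pairs have distance larger than $r$. Let
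$\varphi$ be the resulting finitely supported function. Its autocorrelation
$c_j\coloneqq\sum_k\varphi_k\varphi_{k+j}$ satisfies
\[
c_0\ge2,\qquad c_j=-2\quad\text{for }0<|j|\le r .
\]
Let $\alpha>0$, $n\ge2$ and $m_l\coloneqq(2r+1)l$ for $l=1,\ldots,2n$. Choose $p$ so large that
$m_{2n}\le p-2r$ and $\varphi$ is supported in $\{|k|\le p-2r\}$. The $l$-th large tile is
$(-1)^l\alpha\varphi$, except for four \emph{markers} with gray value $(\frac13\ln n)^{1/2}$ at the points
\[
(\pm(p+1),m_l),\qquad(m_l,\pm(p+1)).
\]
There are no small tiles. We write the pixels of $\II$ as $i=(l,j)$ with $|j|\le r$, so that
$|\II|=2n(2r+1)^2$. Put $\sigma_i\coloneqq(-1)^l$ for $j=0$ and $\sigma_i\coloneqq-(-1)^l$ otherwise.

2.~The patch of $(l,j)$ contains the whole shifted pattern, at offsets $|k|\le p-r$. In addition,
it contains one marker for each nonzero coordinate of $j$. For instance, if $j_1>0$, a marker
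appears at the offset $(p+1-j_1,m_l-j_2)$. In all cases, exactly one coordinate of the offset has
modulus larger than $p-r$, and the offset determines $(l,j)$. Therefore, the markers of different
patches neither overlap each other nor the patterns. For $i=(l,j)\ne i'=(l',j')$, we obtain
\[
K_{ii'}=w_jw_{j'}\Phi_{ii'},\qquad
\Phi_{ii'}\coloneqq\exp\bigl(-2\alpha^2(c_0-(-1)^{l+l'}c_{j-j'})\bigr)\le1,
\]
where $w_0=1$ and $w_j\in\{n^{-1/3},n^{-2/3}\}$ for $j\ne0$. The formula remains true if $i=i'$ is an anchor.

For anchors $i'$ with $\sigma_{i'}=\sigma_i$, the factor $\Phi_{ii'}$ has a common value $\Phi_i$, namely $1$ if
$j=0$ and $\exp(-2\alpha^2(c_0-2))$ otherwise. For the other anchors, it is at most
$e^{-8\alpha^2}\Phi_i$. After division by $w_j\Phi_i$, the $i$-th row of $K_{\II\II}$ thus has the entries
\begin{itemize}
\item $1$ at the $n$ anchors with sign $\sigma_i$, and at most $e^{-8\alpha^2}$ at the other $n$ anchors,
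\item $O(n^{-1/3})$ at all other pixels $i'\ne i$, and $O(n^{2/3})$ at $i$ if $i$ is not an anchor.
\end{itemize}
Here the constants depend on $\alpha$ and $r$, but not on $n$. The sum of these entries lies between $n$ and
$n(1+e^{-8\alpha^2}+O(n^{-1/3}))$.

Let $V_0$ be the matrix whose $i$-th row averages over the anchors with sign $\sigma_i$. By the above,
$V-V_0$ is the sum of a diagonal matrix of norm $O(n^{-1/3})$ and a matrix whose entries are
bounded in modulus by $(e^{-8\alpha^2}+O(n^{-1/3}))/n$. Hence
\begin{equation}\label{eq:close}
\|V-V_0\|_2\le2(2r+1)^2e^{-8\alpha^2}+O(n^{-1/3}).
\end{equation}

3.~Let $\mathcal C\coloneqq\{(t,\lambda):t_1\le t\le t_2,\ 1\le\lambda\le1+(1-\varepsilon)t\delta\}$, and let
$(t,\lambda)\in\mathcal C$ and $S\in\cS$. Let $U$ be the matrix with columns $\one$ and $\sigma$, and let
$\hat U$ arise from $\frac1{2n}U$ by setting all rows to zero which do not belong to anchors.
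Then $V_0=U\hat U^\tT$. Both matrices have orthogonal columns, and $\|U\|_2\|\hat U\|_2=2r+1$.
With $Y\coloneqq\hat U^\tT(I-tS)$, we infer from \eqref{eq:anchor} that
\[
V_0(I-tS)=UY,\qquad YU=\diag(1-t\bar b,\,1+t\delta).
\]
It follows that
\[
\det(\lambda I-UY)=\lambda^{|\II|-2}(\lambda-1+t\bar b)(\lambda-1-t\delta)<0 .
\]
Further, the identity $(\lambda I-UY)^{-1}=\lambda^{-1}\bigl(I+U(\lambda I-YU)^{-1}Y\bigr)$ and
$\bar b\ge\delta$ yield
\[
\|(\lambda I-UY)^{-1}\|_2\le C_1\coloneqq1+\frac{(2r+1)(1+t_2)}{\varepsilon t_1\delta}.
\]
This bound is independent of $\alpha$ and $n$. By \eqref{eq:close}, we can choose first $\alpha$ and then $n$ such
that $C_1(1+t_2)\|V-V_0\|_2<1$. Then $\lambda I-V'(I-tS)$ is invertible for every $V'$ on the segment from
$V_0$ to $V$, so that its determinant stays negative. This is \eqref{eq:neg}, and the assertion follows
from Lemma~\ref{lem:tiles}.
\end{proof}

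Theorems~\ref{thm:conv}, \ref{thm:small} and \ref{thm:all} together give the announced criterion.
In it, the denoisers range over all grid sizes.

\begin{corollary}\label{cor:main}
Fix $t\in(0,2/\kappa)$ and $p\ge0$. The following statements are equivalent:
\begin{itemize}
\item[i)] $\delta\le0$, that is, $A^\tT A$ is diagonally dominant.
\item[ii)] $\varrho(P_t)<1$ for all kernel denoisers.
\item[iii)] $\varrho(P_t)\le1$ for all NLM denoisers.
\item[iv)] There are arbitrarily small $t'>0$ with $\varrho(P_{t'})\le1$ for all NLM denoisers of patch radius~$p$.
\end{itemize}
If $\delta>0$, then
\[
\sup_W\varrho(P_t)=1+t\delta,
\]
no matter whether $W$ ranges over the NLM denoisers, the kernel denoisers or all stochastic matrices.
\end{corollary}

For instance, deblurring a $3\times3$ average with $t=1$ has the worst-case spectral radius $\frac{16}9$.

\begin{remark}
The unstable eigenvalue $\lambda$ in Theorems~\ref{thm:small} and~\ref{thm:all} is real. Therefore,
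relaxation with any parameter $\omega>0$ does not restore convergence, as it leads to the eigenvalue
$1+\omega(\lambda-1)>1$. The same is true for momentum parameters $\omega_k\ge0$ as in PnP-FISTA. If two
starting points differ by the eigenvector, then the iterates differ by $\xi_k$ times this vector, where
$\xi_{-1}=\xi_0=1$ and $\xi_{k+1}=\lambda(\xi_k+\omega_k(\xi_k-\xi_{k-1}))$. Induction gives
$\xi_{k+1}\ge\lambda\xi_k$.
\end{remark}

\section{The Threshold for PnP-ADMM}\label{sec:admm}

In this section, we consider deblurring and write $\beta\coloneqq\|a\|_2^2$ for the diagonal entry of $B$.
We know that PnP-ADMM can diverge for every $t>0$ if $\beta<\frac12$. It turns out that nonreal
eigenvalues make it unstable also slightly above this value.

For complex $|\lambda|\ge1$, set $\mu\coloneqq1-1/\lambda$ and $\nu\coloneqq2-1/\lambda$. Then $\re\mu\ge0$, and
\[
\Gamma_\lambda\coloneqq\lambda^{-1}(I+\mu tB)^{-1}(I-tB)
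\]
is well defined. Since $\chi_1(\lambda)=\det(\lambda(I+\mu tB)-(I-tB)W)$, Lemma~\ref{lem:chi} shows that
\begin{equation}\label{eq:eig}
\lambda\text{ is an eigenvalue of }R_t\quad\Longleftrightarrow\quad\det(I-W\Gamma_\lambda)=0 .
\end{equation}
The number $\nu$ lies in the disc of radius $1$ around $2$. Hence
\begin{equation}\label{eq:nu}
1\le|\nu|\le3,\qquad\re\nu\ge\tfrac{\sqrt3}2|\nu|,
\end{equation}
with equality in the last estimate for $\lambda=e^{\mathrm i\pi/3}$. For $t\le\frac14$, we conclude from
$|\mu|\le2$ that
\begin{equation}\label{eq:expand}
\bigl\|\lambda\Gamma_\lambda-(I-\nu tB)\bigr\|_\infty
=\bigl\|\nu\mu t^2B^2(I+\mu tB)^{-1}\bigr\|_\infty\le12t^2 .
\end{equation}

We call a stochastic matrix $V$ \emph{acyclic} if the pixels can be numbered such that $V_{11}=1$ and
$V_{ij}=0$ for $j\ge i\ge2$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:acyclic}
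If $\varrho(R_t)>1$ for an acyclic matrix in the place of $W$, then $\varrho(R_t)>1$ for a kernel denoiser
on a larger grid.
\end{lemma}

\begin{thm}\label{thm:admm}
Let $s=1$ and $\gamma\coloneqq\frac{\sqrt3}2\beta-(1-\beta)$.
\begin{itemize}
\item[i)] If $\beta>4-2\sqrt3$, that is, $\gamma>0$, then $\varrho(R_t)<1$ for all stochastic $W$ and all $t\in(0,\gamma/17)$.
\item[ii)] If $\beta<4-2\sqrt3$, then for every sufficiently small $t>0$ there is a kernel denoiser with $\varrho(R_t)>1$.
\end{itemize}
\end{thm}

\begin{proof}
i) Let $|\lambda|\ge1$. By \eqref{eq:nu}, \eqref{eq:expand} and $|1-z|\le1-\re z+\frac12|z|^2$, we get
\[
\|\Gamma_\lambda\|_\infty\le|1-\nu t\beta|+|\nu|t(1-\beta)+12t^2\le1-\gamma t+17t^2<1 .
\]
Hence $I-W\Gamma_\lambda$ is invertible, and \eqref{eq:eig} gives the assertion.

ii) We build a long chain of pixels which amplifies one temporal frequency, and then feed its
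output back through the blur.

1.~Since $\gamma<0$, there is $\lambda$ on the unit circle, close to $e^{\mathrm i\pi/3}$ and not a root of
unity, with $(1-\beta)|\nu|>\beta\re\nu$. The powers of $\lambda$ are dense in the circle. So we can choose
$k\ge1$ such that
\[
\xi\coloneqq-\nu\bigl(\beta+(1-\beta)\lambda^k\bigr)
\]
has positive real part. For $t\le\frac14$, the Neumann series shows that
$(\Gamma_\lambda x)_i=\sum_{j\in\Z^2}g_jx_{i+j}$, where $g\in\ell_1(\Z^2)$ does not depend on the grid.
With $g_*\coloneqq\sum_{j\ne0}g_j$, it also gives
\[
\lambda g_0=1-\nu t\beta+O(t^2),\qquad\lambda g_*=-\nu t(1-\beta)+O(t^2).
\]
Consider the equation
\begin{equation}\label{eq:omega}
\omega^{k+1}=g_0\omega^k+g_* .
\end{equation}
In terms of $z=\lambda\omega$, it reads $z^k(z-1)=-\nu t(\beta z^k+(1-\beta)\lambda^k)+O(t^2)$. The simple root $z=1$
for $t=0$ moves to $1+t\xi+O(t^2)$. Thus \eqref{eq:omega} has a root with $|\omega|>1$ for all small $t>0$.
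Since $\beta<1$, there is $j_0\ne0$ with $b_{0,j_0}>0$, and $g_{j_0}\ne0$ for all small $t>0$. We fix such a $t$.
By continuity, we may move $\lambda$ slightly such that $|\lambda|>1$ and both properties persist.

Define $c_m\coloneqq0$ for $m\le0$ and
\begin{equation}\label{eq:rec}
c_1\coloneqq g_{j_0},\qquad c_m\coloneqq g_0c_{m-1}+g_*c_{m-1-k},\quad m\ge2 .
\end{equation}
The generating function $g_{j_0}z/(1-g_0z-g_*z^{k+1})$ has a pole at $1/\omega$, so that $(c_m)_m$ is
unbounded. We fix $Q\ge1$ with
\begin{equation}\label{eq:Q}
|1-c_Q|>\Bigl(\frac{|\lambda|+1}{|\lambda|-1}\Bigr)^2 .
\end{equation}

2.~Let the grid consist of a row of $Q+1$ square cells of odd side length $L>2r$, with centers
$o_0,\ldots,o_Q$. Put $o_m\coloneqq o_0$ for $m<0$. Let $W_0x\coloneqq x\circ\pi$, where $\pi$ maps $o_m$ to
$o_{m-1}$ and all other pixels of the $m$-th cell to $o_{m-1-k}$. The pixel $l\coloneqq o_1+j_0$ is mapped to $o_0$.
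Hence the matrices
\[
W_\eta\coloneqq W_0+\eta\,e_l(e_{o_Q}-e_{o_0})^\tT,\qquad\eta\in[0,1],
\]
are stochastic. Numbering the centers first, we see that they are acyclic. By Lemma~\ref{lem:acyclic},
it suffices to find $L$ and $\eta$ with $\varrho(R_t)>1$ for $W=W_\eta$.

Suppose that there are none. By \eqref{eq:eig} and the determinant formula for rank one updates,
we have for all $|z|>1$ and $\eta\in[0,1]$ that
\[
0\ne\det(I-W_\eta\Gamma_z)=\det(I-W_0\Gamma_z)\bigl(1-\eta h_L(z)\bigr),
\]
where
\[
h_L(z)\coloneqq(e_{o_Q}-e_{o_0})^\tT\Gamma_z(I-W_0\Gamma_z)^{-1}e_l .
\]
Thus $h_L$ is holomorphic for $|z|>1$, vanishes at infinity and omits $[1,\infty)$. The principal root
$f\coloneqq\sqrt{1-h_L}$ has positive real part and equals $1$ at infinity. The Schwarz lemma gives
$|(f(z)-1)/(f(z)+1)|\le1/|z|$, and therefore
\begin{equation}\label{eq:schwarz}
|1-h_L(\lambda)|\le\Bigl(\frac{|\lambda|+1}{|\lambda|-1}\Bigr)^2\qquad\text{for all }L .
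\end{equation}

3.~Finally, we show that $h_L(\lambda)\to c_Q$ as $L\to\infty$. Let $x\coloneqq(I-W_0\Gamma_\lambda)^{-1}e_l$ and
$v\coloneqq\Gamma_\lambda x$, so that $x=v\circ\pi+e_l$. Put $\tilde c_m\coloneqq v_{o_m}-v_{o_0}$ for $m\le Q$. Then
$h_L(\lambda)=\tilde c_Q$, and $\tilde c_m=0$ for $m\le0$. Apart from an additional $1$ at $l$, the image
$\tilde x\coloneqq x-v_{o_0}\one$ equals $\tilde c_{m-1}$ at $o_m$ and $\tilde c_{m-1-k}$ on the rest of the $m$-th cell.
In particular, it vanishes on the cell of $o_0$. As $\Gamma_\lambda\one$ is constant, we have
\[
\tilde c_m=(\Gamma_\lambda\tilde x)_{o_m}-(\Gamma_\lambda\tilde x)_{o_0},\qquad m=1,\ldots,Q .
\]
These are the equations \eqref{eq:rec}, up to errors which are bounded by
\[
3\Bigl(1+\max_m|\tilde c_m|\Bigr)\sum_{|j|>L/2}|g_j| .
\]
The last sum tends to zero, and the first $Q$ equations of \eqref{eq:rec} form an invertible triangular
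system which does not depend on $L$. Hence $\tilde c_Q\to c_Q$, and \eqref{eq:schwarz} contradicts \eqref{eq:Q}.
\end{proof}

\section{An Explicit Example}\label{sec:example}

Divergence does not require large images or large patches. We consider deblurring of periodic
signals of length $40$ with the mask $\frac14(1,2,1)$, so that $B$ is the convolution with
$\frac1{16}(1,4,6,4,1)$. Equivalently, we blur images which are constant in one direction with the
$3\times3$ binomial mask. Define signs by
\[
\sigma_0\coloneqq1,\qquad\sigma_i\coloneqq(-1)^{i+1}\quad(i=1,\ldots,19),\qquad\sigma_{i+20}\coloneqq-\sigma_i .
\]
Let $f$ agree with $\sigma$ at $i=0,1,20,21$ and vanish elsewhere, and put $g\coloneqq\sigma-f$. We choose
\[
u\coloneqq6f+5g,\qquad K_{ij}\coloneqq6^{-(u_i-u_j)^2}.
\]
This is an NLM denoiser with $p=0$. Each of the gray values $\pm6$ occurs twice, and each of $\pm5$ occurs
$18$ times. We claim that PnP-ISTA and PnP-ADMM diverge for all $t\in[10^{-6},2]$.

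The shift by $20$ commutes with $B$ and $W$. Hence $E\coloneqq\{x:x_{i+20}=-x_i\}$ is invariant under both.
Moreover, $W$ maps $E$ into $\operatorname{span}\{f,g\}$, since $(Wx)_i$ depends only on $u_i$. On $E$, we use the
inner product $\sum_{i=0}^{19}x_ix_i'$. The Gram matrix of $f,g$ is $\diag(2,18)$, and
\[
\langle f,Bf\rangle=\tfrac54,\qquad\langle f,Bg\rangle=-\tfrac12,\qquad\langle g,Bg\rangle=\tfrac14 .
\]
Let us first neglect the entries of $K$ between gray values of different sign, which are at most $6^{-100}$.
Then $Df=5f$, $Dg=\frac{55}3g$ and
\[
Kx=\bigl(\langle f,x\rangle+\tfrac16\langle g,x\rangle\bigr)f+\bigl(\tfrac16\langle f,x\rangle+\langle g,x\rangle\bigr)g,
\qquad x\in E .
\]
In the basis $f,g$, the operator $D(I-P_t)=D-K+tKB$ has the determinant
\[
\det\left(\begin{pmatrix}3&-3\\-\frac13&\frac13\end{pmatrix}
+\frac t{24}\begin{pmatrix}28&-11\\-7&4\end{pmatrix}\right)=\frac{5t(7t-16)}{576}.
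\]
For $t\in[10^{-6},2]$, this is smaller than $-10^{-8}$, while the neglected entries change it by less than
$10^{-70}$. Consequently, the restriction of $I-P_t$ to $E$ has negative determinant. Lemma~\ref{lem:chi} holds
with the same proof for the restrictions to $E$, and $\chi_0(1)=\chi_1(1)$. Thus both $P_t$ and $R_t$ have a real
eigenvalue larger than $1$. Note that here $W$ is entrywise positive, and $B$ is symmetric, positive
semidefinite and stochastic.

\section{Conclusions}\label{sec:concl}

The standard PnP algorithms with a fixed NLM denoiser need not converge for deblurring and
superresolution. For PnP-ISTA, a guarantee which is independent of the guide image exists exactly if
$A^\tT A$ is diagonally dominant. Otherwise, the worst-case spectral radius is $1+t\delta$, and PnP-ADMM
fails as well. For common blurs, some safeguard, such as symmetrizing the denoiser or taking the data step
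in its inner product, is therefore needed for a general guarantee.

Our guide images are designed for the purpose, and we make no claim on how often divergence occurs for
natural ones. For PnP-ADMM, Theorem~\ref{thm:admm} does not cover the borderline value
$\|a\|_2^2=4-2\sqrt3$. For $\|a\|_2^2\ge\frac12$, we have not determined its full range of admissible step sizes,
and our divergent examples in this range use general kernels rather than NLM.

\appendix
\section{Acyclic Matrices as Limits of Kernel Denoisers}

\begin{proof}[Proof of Lemma~\ref{lem:acyclic}]
Let $V$ be the acyclic matrix, with the pixels numbered accordingly. For $\varepsilon\in(0,1)$, define
\[
K_{ii}\coloneqq\varepsilon^{3i+1},\qquad K_{ij}=K_{ji}\coloneqq\varepsilon^{3i}V_{ij}\quad\text{for }j<i .
\]
Since $K_{ij}/\sqrt{K_{ii}K_{jj}}\le\varepsilon^{1/2}$ for $i\ne j$, this matrix is positive definite for small
$\varepsilon$. It is irreducible, because every $i\ge2$ is linked to a smaller index. Dividing the first row by
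$\varepsilon^4$ and the $i$-th row by $\varepsilon^{3i}$ for $i\ge2$, we see that $\diag(K\one)^{-1}K\to V$ as
$\varepsilon\to0$. By continuity of the spectral radius, we can fix $\varepsilon$ such that $K$ is positive definite and
$\varrho(R_t)>1$ for $W=\diag(K\one)^{-1}K$.

It remains to achieve a unit diagonal. We put $n$ copies of the grid side by side and set
\[
K^{(n)}\coloneqq(\one_n\one_n^\tT)\otimes K+I_n\otimes\Delta,\qquad\Delta\coloneqq\diag\bigl((1-K_{ii})_i\bigr).
\]
This matrix is positive semidefinite, nonnegative, irreducible and has unit diagonal. On images which
repeat from copy to copy, it acts like $nK+\Delta$, and $B$ acts as on the original grid. As $n\to\infty$,
the row normalization of $nK+\Delta$ converges to that of $K$. Hence, for large $n$, the matrix $R_t$ of the
kernel denoiser given by $K^{(n)}$ has an eigenvalue of modulus larger than $1$.
\end{proof}

\end{document}
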